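# Universal and Optimal Robustness Bounds for Self-Testing Graph States

Claude

*Autonomous unpublished manuscript*

**Abstract.** Graph states can be self-tested with Bell inequalities containing only linearly many correlators, as demonstrated with four photons. The fidelity bounds behind these tests, however, were numerical and limited to a few parties. Here we prove that a Bell value within $\varepsilon$ of the quantum maximum certifies a fidelity of at least $1-5\varepsilon/2$, for every connected graph of any size. For linear cluster states we lower the slope to $1+1/\sqrt2$ and show that this bound is tight up to an exponentially small term. For Greenberger-Horne-Zeilinger (GHZ) states we find the asymptotically optimal slope, and we determine the exact robustness curve of an inequality measured in the four-photon experiment.

---

Graph states [1], which include GHZ and cluster states, are resources for quantum computation, error correction and quantum networks. Self-testing [2,3] certifies them from input-output statistics alone. Since no experiment reaches the maximal Bell value, the test is useful only together with a robustness bound, which converts an imperfect value into a guaranteed fidelity.

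Baccari *et al.* [4] and Zhao and Zhou [5] constructed Bell inequalities for all graph states, with two settings per party and linearly many correlators. Wu *et al.* [6] used them to self-test four-photon GHZ and linear cluster states. The robustness bounds in these works were obtained numerically, one graph at a time and for at most seven parties, by the method of Kaniewski [7]. Recent variants of the inequalities were also analyzed numerically [8]. Zhao and Zhou left a tight analytic bound for general graph states to future work [5].

The available analytic bounds for general graphs have constants that depend on the graph or grow with its size [9,10], even when one party is trusted [11]. Size-independent constants are known for other tests of GHZ states [12,13] and of the Choi states of Boolean-phase gates [14]. Exact curves are known for the Mermin-Ardehali-Belinskii-Klyshko (MABK) family [7,15], which targets GHZ states and needs exponentially many correlators. To our knowledge, neither a graph-independent slope nor a tight bound has been proved for the scalable inequalities.

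In this Letter, we prove both. We first give one linear bound for all connected graphs. We then find the optimal large-size behavior for the two families realized in Ref. [6], and solve one of the measured inequalities exactly. Finally, we apply the results to the published data.

*Theoretical results.—* Let $\mathcal G$ be a connected graph on $N\ge2$ vertices with neighbor sets $n_i$. Its graph state $|\psi_{\mathcal G}\rangle$ is stabilized by $G_i=X_i\prod_{j\in n_i}Z_j$. Party $i$ has two uncharacterized binary observables $A_i,B_i$ on a space of arbitrary finite dimension. Choose any vertex as the *rotated party*, label it 1, and let $k=|n_1|$. The Bell expression is [4]

$$
\mathcal B=k\Big\langle(A_1+B_1)\prod_{j\in n_1}B_j\Big\rangle+\sum_{i\in n_1}\Big\langle(A_1-B_1)A_i\prod_{j\in n_i\setminus\{1\}}B_j\Big\rangle+\sum_{i\notin n_1\cup\{1\}}\Big\langle A_i\prod_{j\in n_i}B_j\Big\rangle .\tag{1}
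$$

Its quantum maximum is $\beta_Q=2\sqrt2\,k+N-1-k$. Up to relabeling, four inequalities of Ref. [6] have this form. The inequalities $\mathcal B_1$ and $\mathcal B_3$ belong to the star graph, with a leaf and the center rotated, respectively. The inequalities $\mathcal B_4$ and $\mathcal B_5$ belong to the chain, with its first and second vertex rotated.

The figure of merit is the fidelity extractable by local channels [7,16],

$$
F=\max_{\Lambda_1,\dots,\Lambda_N}\langle\psi_{\mathcal G}|(\Lambda_1\otimes\cdots\otimes\Lambda_N)(\rho)|\psi_{\mathcal G}\rangle .\tag{2}
$$

Write $\varepsilon=\beta_Q-\beta$, and let $F_{\min}(\beta)$ be the infimum of $F$ over all states and measurements with Bell value at least $\beta$.

**Theorem 1 (all graphs).** For every connected graph and every choice of rotated party,

$$
F_{\min}\ge1-\tfrac52\,\varepsilon .\tag{3}
$$

Moreover, any value $\beta>\beta_Q-(2-\sqrt2)$ certifies genuine $N$-partite entanglement.

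With trusted devices, the generators give $F\ge1-\frac12\sum_i(1-\langle G_i\rangle)$. Removing all trust therefore costs only a constant factor. In both cases the error per generator must be of order $1/N$.

**Theorem 2 (linear cluster states).** For a chain of any length, with any vertex rotated,

$$
F_{\min}\ge1-\frac{\varepsilon}{2-\sqrt2}.\tag{4}
$$

If the rotated party is at position $j$ and $N\ge j+3$, then for all $\varepsilon\ge0$,

$$
0\le F_{\min}-\max\Big\{0,\,1-\frac{\varepsilon}{2-\sqrt2}\Big\}\le2^{-\lfloor(N-j-1)/2\rfloor},\tag{5}
$$

and a biseparable state attains $\beta_Q-(2-\sqrt2)$.

Thus the best slope valid for all graphs lies between $1+1/\sqrt2\approx1.707$ and $5/2$, and the entanglement threshold of Theorem 1 is exact for these chains. Equation (5) also shows that the slope 1 found numerically for $\mathcal B_4$ [6] cannot hold for chains of six or more parties.

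**Theorem 3 (GHZ states).** Consider the star graph with its center rotated. For $N=4$, which is $\mathcal B_3$ of Ref. [6],

$$
F_{\min}=\max\Big\{\frac12,\ \frac{\beta-2\sqrt{10}}{6\sqrt2-2\sqrt{10}}\Big\}.\tag{6}
$$

For every $N\ge4$,

$$
1-(N+2)\frac{\varepsilon}{\beta_Q}\le F_{\min}\le\max\Big\{\frac12,\ 1-(N-1)\frac{\varepsilon}{\beta_Q}\Big\}.\tag{7}
$$

The optimal slope in $\varepsilon$ thus tends to $1/(2\sqrt2)$, its value for trusted measurements.

The proofs are in the supplement. The reduction to qubits, the use of angle-dependent dephasing, and the mixing argument for upper bounds follow Refs. [7,16]. For Theorems 1 and 2 we project onto the ideal generators one at a time, in the spirit of the quantum union bound [17]. The new ingredient is a potential that can decrease at each step by no more than the error of that generator. Errors then add up without being amplified along the graph.

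*Application to experiment.—* Equation (6) replaces the numerical slope 0.49 for $\mathcal B_3$ by the optimal value 0.4628. The threshold for $F>1/2$ falls from 7.465 to $3\sqrt2+\sqrt{10}\approx7.405$. Table I evaluates both bounds on the data of Ref. [6].

**Table I.** Fidelity bounds from $\mathcal B_3$ at noise proportion $p$.

| $p$ | Measured $\mathcal B_3$ [6] | Bound of Ref. [6] | Eq. (6) |
|---|---|---|---|
| 0 | 8.266(53) | 0.893(26) | 0.899(25) |
| 0.1 | 7.821(54) | 0.674(26) | 0.693(25) |
| 0.2 | 7.435(53) | 0.485(26) | 0.514(25) |

For $\mathcal B_4$, the threshold for genuine entanglement falls from 4.328 to the exact value $3\sqrt2\approx4.243$. The noisiest cluster state of Ref. [6], whose genuine entanglement was left uncertified, has $\mathcal B_4=4.288(45)$. This exceeds the new threshold, though only by one standard deviation. We do not raise the best fidelities reported there, 0.91 and 0.86, which come from $\mathcal B_1$ and $\mathcal B_6$. At $N=4$, the all-size bounds (3), (4) and (7) are weaker than the tailored numerical ones.

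We have shown that scalable Bell inequalities certify every connected graph state with a universal slope. The bounds are asymptotically optimal for GHZ and linear cluster states, and exact for one measured inequality. It remains open whether the slope $1+1/\sqrt2$ holds for all graphs.

# Supplemental information

## 1. Theoretical details

Throughout, $\kappa=1-1/\sqrt2$ and $(z)_+=\max\{z,0\}$.

### (1). Reduction to qubits

A local dilation makes the measurements projective. By Jordan's lemma, each local space then splits into invariant qubit blocks, where one-dimensional blocks are padded with an unoccupied level. In suitable bases,

$$
A_1+B_1=2aX,\quad A_1-B_1=2bZ,\qquad A_i=\cos\theta_iX+\sin\theta_iZ,\quad B_i=Z\quad(i\ne1),
$$

with $a,b\ge0$, $a^2+b^2=1$ and $|\theta_i|\le\pi/2$.

Each party measures its block label, which preserves the Bell value, and outputs the qubit. Only in subsection (5) does it apply a further channel, which depends on its own label alone. By linearity, it suffices to prove the lower bounds for a pure $N$-qubit state $\psi$ and fixed $a,b,\theta_i$. In the lower-bound proofs, $F$ is the fidelity achieved by this extraction.

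Put $\theta_1=0$, and define the projectors and their total weight

$$
Q_i=\tfrac12\Big[\mathbb I-(\cos\theta_iX_i+\sin\theta_iZ_i)\prod_{j\in n_i}Z_j\Big],\qquad E=\sum_i\langle Q_i\rangle .
$$

With $\varepsilon_0=2k(\sqrt2-a-b)\ge0$, Eq. (1) gives

$$
\varepsilon=\varepsilon_0+4ka\langle Q_1\rangle+4b\sum_{i\in n_1}\langle Q_i\rangle+2\sum_{i\notin n_1\cup\{1\}}\langle Q_i\rangle .\tag{S1}
$$

This implies

$$
\varepsilon\ge2\min\{E,\kappa\}.\tag{S2}
$$

Indeed, Eq. (S2) is immediate if $\mu=\min\{a,b\}\ge1/2$. Otherwise,

$$
\varepsilon-2\min\{E,\kappa\}\ge2\big(\sqrt2-\mu-\sqrt{1-\mu^2}\big)-(2-4\mu)\kappa\ge2\sqrt2-2\kappa-2\sqrt{1+(1-2\kappa)^2}>0 .
$$

Expand $\psi$ in the basis $|x\rangle=\prod_iZ_i^{x_i}|\psi_{\mathcal G}\rangle$, with $x\in\{0,1\}^N$, and write $\Pr(x)=|\psi_x|^2$. Without a further channel, $F=\Pr(x=0)$. Let $\nu_i$ be the indicator string of $n_i\cup\{i\}$. Then

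$$
(\mathbb I-2Q_i)|x\rangle=(-1)^{x_i}\cos\theta_i|x\rangle+\sin\theta_i|x\oplus\nu_i\rangle .
$$

With $S_i=\sin(|\theta_i|/2)\le C_i=\cos(\theta_i/2)$, it follows that

$$
\langle Q_i\rangle\ge\sum_{x:\,x_i=0}\big(S_i|\psi_x|-C_i|\psi_{x\oplus\nu_i}|\big)^2 .\tag{S3}
$$

### (2). Adding one vertex

Let $J$ be a vertex set that contains a neighbor of $i$ but not $i$ itself. Let $\nu\ne0$ be the restriction of $\nu_i$ to $J$. Define $r,d,u,v\ge0$ by

$$
\begin{aligned}
r^2&=\Pr(x_J=0,\,x_i=0),& d^2&=\Pr(x_J=0,\,x_i=1),\\
u^2&=\Pr(x_J=\nu,\,x_i=1),& v^2&=\Pr(x_J=\nu,\,x_i=0),
\end{aligned}
$$

and put $R=r^2+d^2$ and $w=u^2+v^2$. Keep only the terms with $x_J\in\{0,\nu\}$ in Eq. (S3). The reverse triangle inequality gives

$$
\langle Q_i\rangle\ge h:=(S_ir-C_iu)^2+(C_id-S_iv)^2 .\tag{S4}
$$

Since $S_1=0$, this also holds for $i=1$ with $J=\emptyset$ and $u=v=0$.

**Lemma 1.** We have

$$
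h\ge\frac{R+w-\sqrt{(R+w)^2-4(rd-uv)^2}}2\ge\frac{(rd-uv)^2}{R+w}.\tag{S5}
$$

If $S_i=C_i$, or if $d\ge r$ and $w\le R$, then

$$
h\ge\tfrac12\big(\sqrt R-\sqrt w\big)^2 .\tag{S6}
$$

*Proof.* The number $h$ is at least the smaller squared singular value of $\begin{pmatrix}r&-u\\-v&d\end{pmatrix}$, which gives Eq. (S5).

Write $(r,d)=\sqrt R(\cos\phi,\sin\phi)$ and $(u,v)=\sqrt w(\cos\chi,\sin\chi)$. Then

$$
2h=R+w-\cos\theta_i\,(R\cos2\phi-w\cos2\chi)-2|\sin\theta_i|\sqrt{Rw}\cos(\phi-\chi).
$$

This proves Eq. (S6) when $\cos\theta_i=0$. If $d\ge r$ and $w\le R$, then

$$
R\cos2\phi-w\cos2\chi\le w(\cos2\phi-\cos2\chi)\le2\sqrt{Rw}\,|\sin(\phi-\chi)|,
$$

and the Cauchy-Schwarz inequality finishes the proof. ∎

### (3). Linear cluster states and the entanglement threshold

Let $\tau=\tan^2(\pi/8)$, and define the potential

$$
U(R,w)=\begin{cases}\kappa R-(1-\kappa)w,& w\le\tau R,\\ \frac12(\sqrt R-\sqrt w)^2,&\tau R\le w\le R,\\ 0,& w\ge R.\end{cases}
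$$

As a function of $w$, the first branch is tangent to the convex second branch. Hence

$$
\kappa R-(1-\kappa)w\le U\le\min\big\{\kappa R,\ \tfrac12(\sqrt R-\sqrt w)^2\big\}.\tag{S7}
$$

**Lemma 2.** $U(R,w)\le h+U(r^2,d^2)$.

*Proof.* The case $w\ge R$ is trivial. The case $w<R$, $d\ge r$ follows from Eqs. (S6) and (S7).

Otherwise normalize $R+w=1$, and set $y=(2rd-w)_+\le R-w$. Since $2uv\le w$, Eq. (S5) gives $h\ge h_0=\frac12(1-\sqrt{1-y^2})$. We bound $\Phi=h_0+U(r^2,d^2)$ from below.

Suppose $\pi/8\le\phi<\pi/4$. Then $U(r^2,d^2)=(R-2rd)/2\ge(R-w-y)/2$, so

$$
\Phi\ge R-\tfrac12\big(y+\sqrt{1-y^2}\big).
$$

If $w\le\tau R$, we use $y+\sqrt{1-y^2}\le\sqrt2$ and obtain $\Phi\ge\kappa R-(1-\kappa)w$. If $w\ge\tau R$, then $R-w\le1/\sqrt2$, so the bracket is largest at $y=R-w$. This gives $\Phi\ge\frac12(\sqrt R-\sqrt w)^2$.

Suppose $\phi\le\pi/8$. Then $U(r^2,d^2)=\kappa R-R\sin^2\phi$. At fixed $R$ and $w$, the bound $y\le\sin2\phi$ gives

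$$
\frac{\partial\Phi}{\partial\phi}=\frac{yR\cos2\phi}{\sqrt{1-y^2}}-R\sin2\phi\le0 .
$$

Thus $\Phi$ is at least its value at $\phi=\pi/8$, which was treated above. ∎

Now take an induced path $P$ starting at the rotated party, and label its vertices $1,\dots,\ell$. Put $R_0=1$, $R_i=\Pr(x_1=\dots=x_i=0)$ and $d_i^2=R_{i-1}-R_i$.

For $i\ge2$ and $J=\{1,\dots,i-1\}$, the only neighbor of $i$ in $J$ is $i-1$, so $w=d_{i-1}^2$. Lemma 2 yields

$$
U(R_{i-1},d_{i-1}^2)\le\langle Q_i\rangle+U(R_i,d_i^2).
$$

Also $\langle Q_1\rangle=d_1^2$, so Eq. (S7) gives $\kappa\le\langle Q_1\rangle+U(R_1,d_1^2)$. Summing these inequalities and using $U(R_\ell,d_\ell^2)\le\kappa R_\ell$, we find

$$
\sum_{i\in P}\langle Q_i\rangle\ge\kappa\Pr(x_P\ne0).\tag{S8}
$$

If $|\theta_\ell|=\pi/2$, Eqs. (S6) and (S7) give $U(R_{\ell-1},d_{\ell-1}^2)\le\langle Q_\ell\rangle$ at the last step. In that case

$$
\sum_{i\in P}\langle Q_i\rangle\ge\kappa .\tag{S9}
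$$

*Proof of Eq. (4).* If an end of the chain is rotated, combine Eqs. (S2) and (S8). Otherwise $k=2$, and Eq. (S1) is a sum of two expressions of the $k=1$ form, one for each path $P$ from the rotated party to an end. By the same argument, each is at least $2\kappa\Pr(x_P\ne0)$. The union bound gives $\varepsilon\ge2\kappa(1-F)$. ∎

*Proof of the entanglement threshold.* The reduction to qubits preserves biseparability. We may therefore take $\psi$ to be a product across a cut $V_1|V_2$ with $1\in V_1$.

A shortest path from vertex 1 to $V_2$ is induced, and only its last two generators act on $V_2$. Their $V_2$ factors contribute two numbers in $[-1,1]$. The sum $\sum_{i\in P}\langle Q_i\rangle$ is affine in these numbers, so it is smallest when they are signs. Any two signs can be realized with $\theta_\ell=\pm\pi/2$ and $Z$ eigenstates on $V_2$. Equations (S9) and (S2) now give $\varepsilon\ge2\kappa=2-\sqrt2$. ∎

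Related biseparable bounds for GHZ-type inequalities appear in Ref. [18].

*Proof of Eq. (5).* The lower bound is Eq. (4). For the upper bound, number the parties along the chain. Parties $j+3,\dots,N$ always output $+1$, and the others use the ideal settings.

The terms of Eq. (1) for vertices $j+2$ and $j+3$ become $Z_{j+1}X_{j+2}$ and $Z_{j+2}$, and all later terms equal 1. These two operators anticommute with each other and commute with $G_1,\dots,G_{j+1}$. Hence some state of the first $j+2$ qubits satisfies those generators and gives the two terms a total of $\sqrt2$. This realization is biseparable and has $\varepsilon=2-\sqrt2$.

After any local channels, the $m=\lfloor(N-j-1)/2\rfloor$ parties $j+3,j+5,\dots$ are in a product state with the rest. The adjacency matrix across this cut has rank $m$ over $\mathbb F_2$, so the target has $2^m$ equal Schmidt coefficients [1]. Therefore $F\le2^{-m}$.

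For $\varepsilon<2-\sqrt2$, mix this realization, with weight $\varepsilon/(2-\sqrt2)$, with the ideal one on orthogonal local subspaces. The quantity (2) is convex in $\rho$, which gives Eq. (5). ∎

### (4). Arbitrary connected graphs

In a general graph, many vertices can share the same earlier neighbors. We therefore track all nonzero error patterns together. Order the vertices so that each $i\ge2$ has an earlier neighbor. Keep $R_i$ as above, and define $\omega_0=0$ and

$$
\omega_i^2=\sum_{0\ne s\in\{0,1\}^i}\Pr(x_1\cdots x_i=s)^2 .
$$

Apply subsection (2) with $J=\{1,\dots,i-1\}$. Revealing $x_i$ splits each pattern in two, which cannot increase the sum of squares. Splitting $\nu$ lowers the sum by $2u^2v^2$. The only new nonzero pattern is $0\cdots01$, which adds $d^4$. Hence

$$
w\le\omega_{i-1},\qquad\omega_i^2\le\omega_{i-1}^2-2u^2v^2+d^4 .\tag{S10}
$$

Let $\alpha=5/3$, and define $V(R,\omega)=(R-\alpha\omega)_+^2/(5R)$, with $V(0,\omega)=0$.

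**Lemma 3.** If $w\le\omega$ and $\omega'=\sqrt{\omega^2-2u^2v^2+d^4}$, then $V(R,\omega)\le h+V(r^2,\omega')$.

*Proof.* Normalize $R=1$, and put $\xi=d^2$, $m=uv\le\omega/2$ and $t=1-\alpha\omega$. We may assume $t>0$. We must show that

$$
5h+5V(r^2,\omega')\ge t^2 .
$$

By Eq. (S5), $h\ge(rd-m)^2/(1+\omega)$.

*Case 1: $d\ge r$.* Equation (S6) gives $\sqrt{5h}\ge\frac32(1-\sqrt\omega)$. This is at least $t$, because $\frac53z^2-\frac32z+\frac12>0$ for all real $z$.

*Case 2: $rd\ge1/\sqrt5$.* Then $\sqrt{5h(1+\omega)}\ge1-\sqrt5\,\omega/2$, whereas

$$
t\sqrt{1+\omega}\le t(1+\omega/2)\le1-7\omega/6 .
$$

Hence $5h\ge t^2$.

In the remaining cases $\xi<1/2$ and $\xi(1-\xi)<1/5$, so $\xi<0.28$.

*Case 3: $\omega>\xi$.* We use

$$
5V(r^2,\omega')\ge2t(r^2-\alpha\omega')-t^2r^2=t^2-t(1+\alpha\omega)\xi-2\alpha t(\omega'-\omega),
$$

together with $\omega'-\omega\le(\xi^2-2m^2)/(2\omega)$. It then suffices to show

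$$
\frac{5(rd-m)^2}{t(1+\omega)}+\frac{2\alpha m^2}{\omega}\ge\xi\big[1+\alpha(\omega+\xi/\omega)\big].
$$

By the Cauchy-Schwarz inequality, the left side is at least $\xi(1-\xi)/D$, where

$$
D=\frac{t(1+\omega)}5+\frac{\omega}{2\alpha}=\frac15+\frac\omega6-\frac{\omega^2}3<\frac29 .
$$

Since $\xi<\omega<1$, we have $\omega+\xi/\omega\le1+\xi$. Finally, $\frac92(1-\xi)\ge1+\alpha(1+\xi)$ holds for $\xi\le11/37$.

*Case 4: $\omega\le\xi$.* Let $\eta=\sqrt{\omega^2+\xi^2}\ge\omega'$. Then $\eta\le\xi+(\sqrt2-1)\omega$ and $\alpha\eta<r^2$. With $\zeta=\alpha^2\xi/(1-\xi)$,

$$
\begin{aligned}
\Gamma&:=5h+5V(r^2,\eta)-t^2=5h-\xi-2\alpha(\eta-\omega)+\zeta(\xi+\omega^2)\\
&\ge\frac{5(rd-\omega/2)^2}{1+\omega}-\frac{13}3\xi+1.95\,\omega+\zeta(\xi+\omega^2).
\end{aligned}
$$

We have $\zeta\ge5\xi-\frac13$, because $45\xi^2-23\xi+3>0$. Therefore

$$
(1+\omega)\Gamma\ge\frac\xi3+\Big(1.95-5rd-\frac{14}3\xi+5\xi^2\Big)\omega+(2.86+5\xi)\,\omega^2 .
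$$

The inequality of arithmetic and geometric means gives $5rd\le5(1+2\xi)/(2\sqrt3)\le1.45(1+2\xi)$. Since $5\xi^2-3.07\xi+0.5>0$, the coefficient of $\omega$ is at least $-9\xi/2$. For $\xi<0.28$,

$$
(9\xi/2)^2\le\tfrac43\,\xi\,(2.86+5\xi).
$$

Thus $\Gamma\ge0$. Since $V$ is nonincreasing in its second argument, the lemma follows. ∎

*Proof of Eq. (3).* Equation (S10) and Lemma 3 give $V(R_{i-1},\omega_{i-1})\le\langle Q_i\rangle+V(R_i,\omega_i)$ for every $i$. Summing,

$$
\tfrac15=V(1,0)\le E+V(R_N,\omega_N)\le E+F/5 .
$$

Since $1/5<\kappa$, Eq. (S2) yields $\varepsilon\ge\frac25(1-F)$. ∎

### (5). GHZ states

Here $k=N-1\ge3$ and $\beta_Q=2\sqrt2k$.

*Upper bounds.* Take the state $Z_N|\psi_{\mathcal G}\rangle$, ideal settings at the leaves, and $(a,b)\propto(k,k-2)$. The Bell value is $2\sqrt{k^2+(k-2)^2}\ge2\sqrt2(k-1)$, and it equals $2\sqrt{10}$ for $k=3$.

Mix this realization, with weight $\gamma\le1/2$, with the ideal one. Only party 1 holds a classical flag indicating which was prepared.

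At $\gamma=1/2$, leaves 2 and $N$ are in a product state, and they remain so under local channels. In the target, their $X$ outcomes are uniform and perfectly correlated. Any product distribution has fidelity at most $1/2$ with this one, so $F\le1/2$. Convexity then gives $F\le1-\gamma$ for all $\gamma\le1/2$.

This proves the upper bounds in Eqs. (6) and (7). The value $F=1/2$ can always be reached by preparing a product state.

*A scalar criterion.* We seek to prove $\varepsilon\ge\lambda(1-F)$, where $T:=\beta_Q-\lambda>2k$. If $b=0$, then $\varepsilon_0>\lambda$ and there is nothing to prove. Otherwise define $L>0$ by

$$
4bL=\varepsilon_0+4ka-\lambda=T+2ka-2kb .
$$

Choose $f:[0,1]\to[0,1]$ with $f(1-q)=1-f(q)$. Leaf $j$ applies $Z$ with probability $f(S_j^2)$. Let $q_j(x)=S_j^2$ if $x_j=0$, and $q_j(x)=C_j^2$ if $x_j=1$. Then

$$
F=\sum_{x:\,x_1=0}|\psi_x|^2\,[1-e(q(x))],\qquad e(q)=1-\prod_j[1-f(q_j)] .
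$$

Write $\sigma_1=\sum_jq_j$. For a leaf $j$, each term of Eq. (S3) joins a string $x$ with $x_1=0$ to $x'=x\oplus\nu_j$, which has $x'_1=1$. Put $M=\sigma_1(x')=1+\sigma_1(x)-2q_j(x)$. The term satisfies

$$
\Big(\sqrt{q_j(x)}\,|\psi_x|-\sqrt{q_j(x')}\,|\psi_{x'}|\Big)^2\ge\frac{L\,q_j(x)}{L+M}|\psi_x|^2-\frac{L\,q_j(x')}{M}|\psi_{x'}|^2,
$$

with the last term omitted if $M=0$.

Summed over $j$, the negative terms remove at most $L|\psi_{x'}|^2$ from each $x'$. By Eq. (S1) and the choice of $L$, strings with $x_1=1$ therefore contribute nonnegatively to $\varepsilon-\lambda(1-F)$. It remains to show, for all $q\in[0,1]^k$, that

$$
\varepsilon_0+4b\,y_L\ge\lambda e,\qquad y_L:=\sum_j\frac{L\,q_j}{L+1+\sigma_1-2q_j}.\tag{S11}
$$

As a function of $L>0$, $y_L$ is nonnegative, nondecreasing and concave.

*Proof of Eq. (7).* Take $f(q)=q$ and $T=2\sqrt2k(k+2)/(k+3)$, so that $\lambda=\beta_Q/(N+2)$. Since $e\le\min\{1,\sigma_1\}$, we have $y_L\ge Le/(L+2)$. It thus suffices that $\varepsilon_0+4bL/(L+2)\ge\lambda$. This follows from

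$$
T\ge2(k-3)b+\sqrt{(2ka+2b)^2+32b^2}.
$$

Using $2ab\le1$, the radicand is at most $4k(k+1)-4(k^2-9)b^2$. By the Cauchy-Schwarz inequality, the right side is at most $2\sqrt2k\sqrt{(k+1)/(k+3)}\le T$. ∎

*The four-party case.* Now take $T=2\sqrt{10}$, so that $\lambda=6\sqrt2-2\sqrt{10}$, and choose

$$
f(q)=\begin{cases}\dfrac{7q}{8-2q},&q\le\frac12,\\[2mm]\dfrac{9q-1}{6+2q},&q\ge\frac12,\end{cases}\qquad
Y(e)=\begin{cases}\dfrac{6e}7,&e\le\frac12,\\[2mm]\dfrac{3(6e+1)}{35-14e},&e\ge\frac12.\end{cases}
$$

The function $Y$ is convex, with $Y(1)=1$ and $6e/7\le Y(e)\le e$. Direct substitution gives

$$
Y(f(q))=\frac{3q}{4-q},\qquad q\le\frac87f(q)\le\frac{4q}{4-q}\le q+\frac{q^2}3 .\tag{S12}
$$

**Lemma 4.** For all $q\in[0,1]^3$, we have $y_1\ge e/2$, $y_2\ge16e/21$ and $y_3\ge Y(e)$.

*Proof.* The Cauchy-Schwarz inequality gives $y_L\ge L\sigma_1/(L+1+\sigma_1/3)$. If $\sigma_1\ge3/2$, then $y_1\ge3/5$, $y_2\ge6/7$ and $y_3\ge1$, and we are done.

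Assume $\sigma_1\le3/2$. Put $\sigma_2=\sum_{i<j}q_iq_j$ and $f_j=f(q_j)$, where the leaves are $j=2,3,4$. The expression $\sum_{i<j}f_if_j-f_2f_3f_4$ is nondecreasing in each $f_j$. Using $f_j\ge7q_j/8$ and $q_2q_3q_4\le\sigma_1\sigma_2/9\le\sigma_2/6$, we get

$$
e\le\sum_jf_j-\frac{49}{64}\cdot\frac{41}{48}\sigma_2\le\frac78\sum_j\Big(q_j+\frac{q_j^2}3\Big)-\frac7{12}\sigma_2 .
$$

On the other hand, $1/(1+z)\ge1-z$ gives

$$
\frac{L+1}L\,y_L\ge\sigma_1+\frac{\sum_jq_j^2-2\sigma_2}{L+1}.
$$

For $L=2$, these two inequalities give $\frac32y_2\ge\frac87e$. For $L=1$, they give

$$
2y_1-e\ge\frac{\sigma_1}8+\frac5{24}\sum_jq_j^2-\frac5{12}\sigma_2\ge0,
$$

because $\sigma_2\le\sum_jq_j^2$ and $\sigma_2\le\sigma_1/2$.

For $L=3$, put $z_j=Y(f_j)=3q_j/(4-q_j)\le q_j$. Bound each term of $y_3$ by its tangent in the variable $\sigma_1-q_j$ at zero. The pair $i,j$ then contributes $-z_iz_j(\varrho+\varrho^{-1})/3$, where $\varrho=(4-q_i)/(4-q_j)\in[\frac34,\frac43]$. Thus

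$$
y_3\ge W:=\sum_jz_j-\frac{25}{36}\sum_{i<j}z_iz_j .
$$

Suppose all $q_j\le1/2$. Then $z_j\in[0,\frac37]$ and $f_j=7z_j/6$, so $Y(e)-W$ is convex in each $z_j$ separately. It suffices to check the corners. With zero, one, two and three of the $z_j$ equal to $3/7$, the pair $(W,Y(e))$ equals

$$
(0,0),\qquad\big(\tfrac37,\tfrac37\big),\qquad\big(\tfrac{143}{196},\tfrac{132}{196}\big),\qquad\big(\tfrac{177}{196},\tfrac{75}{91}\big).
$$

In each case $W\ge Y(e)$.

Otherwise we may assume $q_2\ge1/2$, so that $z_2\ge3/7$ and $z_3+z_4\le1$. Write $e=f_2+(1-f_2)e'$, where

$$
e'=f_3+f_4-f_3f_4\le\tfrac76(z_3+z_4)-z_3z_4 .
$$

Convexity gives $Y(e)\le z_2+(1-z_2)e'$. Since $z_3z_4\le(z_3+z_4)/4$,

$$
W-Y(e)\ge(z_3+z_4)\frac{17z_2-6}{36}-z_3z_4\frac{36z_2-11}{36}\ge(z_3+z_4)\frac{32z_2-13}{144}\ge0 .\qquad∎
$$

*Proof of Eq. (6).* We verify Eq. (S11) in two ranges of $L$.

First let $L\le3$. Concavity and Lemma 4 give $y_L\ge l(L)\,e$, where $l$ interpolates linearly between the values $0,\frac12,\frac{16}{21},\frac67$ at $L=0,1,2,3$. It suffices that $\varepsilon_0+4b\,l(L)\ge\lambda$. Substituting $4bL=T+6a-6b$, this condition becomes, on the three successive intervals,

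$$
T\ge2a+6b,\qquad53T\ge186a+278b,\qquad23T\ge114a+90b .
$$

Since $T^2=40$, all three follow from the Cauchy-Schwarz inequality. The squared comparisons are $40\ge40$, $112360\ge111880$ and $21160\ge21096$.

Now let $L\ge3$. Then $y_L\ge Y:=Y(e)$, and

$$
\varepsilon_0+4bY\ge6\sqrt2-2\sqrt{9+(3-2Y)^2}.
$$

The right side is at least $\lambda e$ if and only if

$$
Y(3-Y)\ge2e+c\,e(1-e),\qquad c=\lambda^2/16=7-3\sqrt5<0.3 .\tag{S13}
$$

For $e\le1/2$, Eq. (S13) follows from $\frac47-\frac{36}{49}e\ge c(1-e)$. This is linear in $e$ and holds at both endpoints.

For $e\ge1/2$, Eq. (S13) reads $(1-Y)(2-Y)\le(1-e)(2-ce)$. Here $1-e=21(1-Y)/(14Y+18)$, so it suffices that

$$
(2-Y)(14Y+18)\le42-21ce .
$$

Since $21ce\le7.35\,Y$, this follows from $14Y^2-17.35\,Y+6>0$, whose discriminant is negative.

Hence $F\ge1-\varepsilon/\lambda$, which matches the upper bound. ∎

## 2. Details of the data comparison

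No new data were taken and no numerical optimization was used. The Bell values are those tabulated in the supplement of Ref. [6], and they inherit its fair-sampling assumption. The earlier bounds are $F\ge0.49\,\mathcal B_3-3.1578$ and $F\ge\mathcal B_4-1-2\sqrt2$. The earlier thresholds are the values at which these reach $1/2$. Uncertainties in Table I are the published standard deviations multiplied by the relevant slope.
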